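\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title{Hasse-Witt invariants of symmetric cubes and tight spherical $7$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tight spherical $7$-design in dimension $n\geq 3$ can exist only if $n=3d^2-4$ for an integer $d$, and examples are known only for $d=2,3$. We determine the rational quadratic space spanned by such a design, using the Hasse-Witt invariants of its symmetric cube. We then study the maximal $2$-adic lattices containing the design. As a first application we prove, for every $d$, the congruences that Bannai, Munemasa, Nebe and Venkov obtained under a hypothesis on the prime factors of $d^3-d$. As a second application we rule out more than $94\%$ of each of three residue classes which these congruences allow. In particular there is no tight $7$-design in dimensions $863$, $2519$ and $3263$.
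\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$ and let $D$ be a finite non-empty subset of a sphere centred at the origin of $\R^n$. One says that $D$ is a spherical $t$-design if every polynomial of degree at most $t$ has the same average on $D$ as on the sphere. Delsarte, Goethals and Seidel \cite{DGS} gave a lower bound for the size of a $t$-design, and a design attaining it is called tight. By a theorem of Bannai and Damerell (\cite{BD1}, \cite{BD2}), a tight $t$-design with $t\geq 4$ has $t\in\{4,5,7,11\}$, and $t=11$ occurs only in dimension $24$. The classification for $t=4,5,7$ is open.

This paper concerns the case $t=7$. A tight $7$-design has $2\binom{n+2}{3}$ points, and $n=3d^2-4$ for an integer $d\geq 2$. The known examples are the $240$ roots of $E_8$, for $d=2$, and the $4600$ minimal vectors of the shorter Leech lattice, for $d=3$. We scale $D$ so that $(x,x)=d$ for $x\in D$. Then $D$ generates an integral lattice $\Lambda$. Bannai, Munemasa and Venkov \cite{BMV} used this lattice to exclude $d=4,5$ and infinitely many other values, and their method was developed by Nebe and Venkov \cite{NV}. Under the hypothesis
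\begin{equation}\label{hyp}
3^4\nmid d^3-d\quad\mbox{and}\quad p^3\nmid d^3-d\ \mbox{ for every prime }p\geq 5,
\end{equation}
these papers show that $d$ satisfies one of the congruences
\begin{equation}\label{cong}
d\equiv 2 \bmod 4,\qquad d\equiv 0\bmod 32,\qquad d\equiv\pm1\bmod 16,\qquad d\equiv\pm3\bmod 32.
\end{equation}
The role of (\ref{hyp}) is to make $\Lambda$ unimodular at all odd primes. These are the strongest earlier restrictions known to us.

We shall not try to determine $\Lambda$. We determine instead the quadratic space $V:=\Lambda\otimes\Q$, which can be done without any hypothesis. Denote by $I_n$ the sum of $n$ squares over $\Q$, and by $\lambda$ the positive squarefree integer representing the determinant of $V$. In Section 3 we compute the symmetric cube of $V$ in two ways. Comparing Hasse-Witt invariants, in the spirit of the theorem of Bruck and Ryser \cite{BR}, gives the following result.

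\begin{thm}\label{thm-space}
Let $D$ be a tight $7$-design in dimension $n=3d^2-4$.
\begin{enumerate}
\item If $d$ is even, then $\lambda=1$ and $V\simeq I_n$.
\item If $d$ is odd, then $V\simeq \qf{\lambda}I_n$.
\end{enumerate}
In particular $D$ is similar to a subset of $\Z^n$.
\end{thm}

In Section 4 we embed $\Lambda\otimes\Z_2$ in a maximal lattice, whose structure can be read off from $V$. Following \cite{BMV} and \cite{NV}, we then sum integer-valued polynomials over the design, using vectors of the dual lattice and characteristic vectors. The first consequence is that (\ref{hyp}) is superfluous.

\begin{thm}\label{thm-cong}
If there is a tight $7$-design in dimension $3d^2-4$, then $d$ satisfies one of the congruences (\ref{cong}).
\end{thm}

The second consequence concerns classes which (\ref{cong}) allows. Let $\rho(d)$ be the product of the primes $p\geq 5$ such that $p^3\mid d^3-d$, multiplied by $3$ if $3^5\mid d^3-d$. Note that (\ref{hyp}) implies $\rho(d)=1$.

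\begin{thm}\label{thm-new}
Assume that there is a tight $7$-design in dimension $3d^2-4$.
\begin{enumerate}
\item If $d\equiv 17$ or $29\bmod 32$, then $\rho(d)$ has a positive divisor $\equiv 7\bmod 8$.
\item If $d\equiv 33\bmod 64$, then $\rho(d)$ has a positive divisor $\not\equiv 1\bmod 8$.
\end{enumerate}
In particular none of these three classes contains such a $d$ with $\rho(d)=1$.
\end{thm}

Finally, in Section 5 we test our identities on the two known designs and give numerical consequences. Theorem \ref{thm-new} excludes more than $94\%$ of each of its three classes, and we have the following

\begin{cor}\label{cor-num}
There is no tight $7$-design in dimensions
$$863,\quad 2519,\quad 3263,\quad 7199,\quad 11159,\quad 19196,\quad 19679,\quad 25943,\quad 28223.$$
More generally, if there is a tight $7$-design in dimension $3d^2-4$, and if $d<1249$ or $\rho(d)=1$, then $d$ satisfies one of the congruences
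$$d\equiv 2\bmod 4,\qquad d\equiv -1\bmod 16,\qquad d\equiv 0\mbox{ or }3\bmod 32,\qquad d\equiv 1\bmod 64.$$
\end{cor}

These results do not complete the classification. We obtain no obstruction when $d\equiv 2\bmod 4$, and the first undecided case is still $d=6$, $n=104$.

\tableofcontents

\section{Preliminaries}

Throughout the paper $v_p$ denotes the $p$-adic valuation, and quadratic spaces are non-degenerate. The norm of a vector $\alpha$ is $(\alpha,\alpha)$.

\subsection{Tight $7$-designs}

We use the following facts from \cite{DGS} and \cite{BD2} (see also \cite{BMV}). A tight $7$-design $D$ in dimension $n\geq 3$ satisfies $D=-D$, one has $n=3d^2-4$ for an integer $d\geq2$, and the cosine of the angle between two non-proportional vectors of $D$ is $0$ or $\pm1/d$.

We scale $D$ as in the introduction and write $D=X\sqcup -X$. Thus
$$(x,x)=d,\qquad (x,y)\in\{0,1,-1\}\qquad (x,y\in X,\ x\neq y).$$
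We set
$$k:=d^3-d,\qquad h:=n+2=3d^2-2,\qquad N:=|X|=\binom{n+2}{3}=\frac{khn}{2d}.$$
We have $n\equiv 4$, $0$ or $7\bmod 8$ according as $4\mid d$, $d\equiv 2\bmod 4$ or $d$ is odd. In all cases $4$ divides $N$.

The Gram matrix of $X$ is integral of rank $n$. Hence the $\Q$-span $V$ of $X$ is a positive definite quadratic space of dimension $n$ over $\Q$, and the $\Z$-span $\Lambda$ of $X$ is an integral lattice in $V$. We write $V_p:=V\otimes\Q_p$ and $\Lambda_p:=\Lambda\otimes\Z_p$.

\begin{lem}\label{lem-moments}
Let $K$ be a field containing $\Q$, let $1\leq j\leq 3$ and let $\alpha_1,\dots,\alpha_{2j}\in V\otimes K$. Then
$$\sum_{x\in X}\prod_{i=1}^{2j}(\alpha_i,x)=c_j\sum_{\pi}\prod_{\{a,b\}\in\pi}(\alpha_a,\alpha_b),$$
where $\pi$ runs over the partitions of $\{1,\dots,2j\}$ into pairs, and
$$c_1=\frac{kh}{2},\qquad c_2=\frac{kd}{2},\qquad c_3=\frac{k}{6}.$$
\end{lem}
\begin{proof}
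By multilinearity we may assume that $\alpha_i\in V$. The average of $\prod_i(\alpha_i,x)$ over the sphere $(x,x)=d$ is the sum over $\pi$ multiplied by $d^j/(n(n+2)\cdots(n+2j-2))$. The polynomial is even of degree at most $6$, so it has the same average on $X$. Therefore $c_1=Nd/n$, $c_2=c_1d/h$ and $c_3=c_2d/(3d^2)$.
\end{proof}

\subsection{Hasse-Witt invariants}

Let $W=\qf{a_1,\dots,a_r}$ be a quadratic space over $\Q$. We write $\qf{b}W:=\qf{ba_1,\dots,ba_r}$, and we denote by $m\cdot W$ the orthogonal sum of $m$ copies of $W$. Let $(a)$ be the class of $a$ in $H^1(\Q,\Z/2\Z)=\Q^{\times}/\Q^{\times2}$. The first two Hasse-Witt invariants of $W$ are the elements
$$w_1(W)=\sum_i(a_i),\qquad w_2(W)=\sum_{i<j}(a_i)(a_j)$$
of the commutative ring $H^*(\Q,\Z/2\Z)$. They satisfy
\begin{eqnarray}
w_2(W\perp W')&=&w_2(W)+w_1(W)w_1(W')+w_2(W'),\label{w-sum}\\
w_2(\qf{b}W)&=&w_2(W)+(r-1)(b)w_1(W)+\tbinom{r}{2}(b)(b).\label{w-scale}
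\end{eqnarray}
By the Hasse-Minkowski theorem, a positive definite space over $\Q$ is determined by its dimension, $w_1$ and $w_2$ (\cite{Serre} Chapter IV). We shall also use the isometry
\begin{equation}\label{four}
4\cdot\qf{a}\simeq I_4\qquad (a\in\Q,\ a>0),
\end{equation}
given by multiplication by a rational quaternion of norm $a$.

\subsection{Lattices over $\Z_2$}\label{sect-lattices}

The dual of a lattice $L$ is denoted by $L^*$. We say that $L$ is integral if $L\subset L^*$, and that a $\Z_2$-lattice is even if all its norms lie in $2\Z_2$. We need three standard results.
\begin{enumerate}
\item[(a)] Two maximal even lattices in the same quadratic space over $\Q_2$ are isometric (\cite{OMeara} 91:2).
\item[(b)] A unimodular $\Z_2$-lattice containing a vector of unit norm has an orthogonal basis (\cite{OMeara} 93:15).
\item[(c)] If $u_1,\dots,u_r\in\Z_2^{\times}$, then $u_1+\dots+u_r$ modulo $8$ depends only on the isometry class of $\qf{u_1,\dots,u_r}$ over $\Q_2$. It is the oddity of this space (\cite{CS} Chapter 15, Section 5.1).
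\end{enumerate}

\begin{lem}\label{lem-max}
Let $L$ be a maximal integral $\Z_2$-lattice containing a vector of unit norm. Then $L$ has an orthogonal basis all of whose norms are units, with at most one exception, which has valuation $1$.
\end{lem}
\begin{proof}
By maximality, no element of $L^*\setminus L$ has integral norm. If $y\in L^*$ had order $4$ modulo $L$, then $2y$ would be such an element, since $(2y,2y)=(4y,y)$. Hence $2L^*\subset L$. It follows that $y\mapsto (y,y)$ induces a homomorphism $L^*/L\rightarrow \frac12\Z_2/\Z_2$, and this homomorphism is injective. So $[L^*:L]\leq2$. A Jordan splitting gives $L=L_0$ or $L=L_0\perp\qf{2u}$, with $L_0$ unimodular and $u$ a unit. In both cases $L_0$ contains a vector of unit norm, and (b) applies.
\end{proof}

\section{The quadratic space of a tight $7$-design}

\subsection{Symmetric cubes}

Let $W=\qf{a_1,\dots,a_n}$. Expanding $(\sum_i a_ix_iy_i)^3$, we obtain
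\begin{equation}\label{cube}
(x,y)^3=\sum_{e_1+\dots+e_n=3}\frac{3!}{e_1!\cdots e_n!}\,a^e\,x^e\,y^e.
\end{equation}
We denote by $S^3W$ the diagonal form of dimension $N=\binom{n+2}{3}$ whose entries are the coefficients of $x^ey^e$ in (\ref{cube}), and by $\bigwedge^3W$ the diagonal form with entries $a_ia_ja_l$ for $i<j<l$. Sorting the exponents $e$ by their shape, we find
\begin{equation}\label{sym}
S^3W\simeq W\perp (n-1)\cdot\qf{3}W\perp\qf{6}{\textstyle\bigwedge^3}W.
\end{equation}

\begin{lem}\label{lem-wedge}
We have $w_1(\bigwedge^3W)=\binom{n-1}{2}w_1(W)$. If $w_1(W)=0$, then
$$w_2({\textstyle\bigwedge^3}W)=\tbinom{n-2}{2}w_2(W).$$
\end{lem}
\begin{proof}
Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions in $\Z[z_1,\dots,z_n]$, and put $C=\binom{n-1}{2}$. The elements $z_i+z_j+z_l$ with $i<j<l$ have sum $C\sigma_1$, and the sum of their squares is $C(\sigma_1^2-2\sigma_2)+2(n-2)\sigma_2$. Their second elementary symmetric function is therefore
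$$\tbinom{C}{2}\sigma_1^2+(C-n+2)\sigma_2=\tbinom{C}{2}\sigma_1^2+\tbinom{n-2}{2}\sigma_2.$$
It remains to substitute $(a_i)$ for $z_i$.
\end{proof}

\subsection{A comparison formula}

For a positive definite space $W$ of dimension $n$ over $\Q$, we set
$$\Phi(W):=S^3W\perp\qf{2h}W,\qquad \Psi(W):=I_N\perp\qf{3h}W.$$

\begin{prop}\label{prop-comp}
The space $V$ of a tight $7$-design satisfies $\Phi(V)\simeq\Psi(V)$.
\end{prop}
\begin{proof}
Let $G=((x,y))_{x,y\in X}$. Since $t^3=t$ for $t=0,\pm1$, we have
$$((x,y)^3)_{x,y\in X}=k\,\mathrm{Id}+G.$$
Choose an orthogonal basis of $V$. By (\ref{cube}), the left hand side is $M\Delta\,{}^tM$, where $\Delta$ is the diagonal matrix of $S^3V$ and $M=(x^e)_{x,e}$. The matrix $M$ is rational, and it is square because the design is tight. It is invertible because $k\,\mathrm{Id}+G$ is positive definite. So $S^3V$ is isometric to $\Q^X$ with the form $k\,\mathrm{Id}+G$.

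Now give $\Q^X$ its standard form, and let $U$ be the image of the map $V\rightarrow\Q^X$ sending $\alpha$ to $((\alpha,x))_{x}$. By Lemma \ref{lem-moments} we have $U\simeq\qf{c_1}V$, and $G$ acts on $U$ by $c_1$. It acts by zero on $U^{\perp}$. Hence
$$S^3V\simeq\qf{k}U^{\perp}\perp\qf{k+c_1}U.$$
Adding $\qf{k}U$ to both sides gives
$$S^3V\perp\qf{kc_1}V\simeq \qf{k}I_N\perp\qf{(k+c_1)c_1}V.$$
Here $kc_1=k^2h/2$ and $(k+c_1)c_1=3k^2d^2h/4$, which are $2h$ and $3h$ up to squares. Finally $\qf{k}I_N\simeq I_N$ by (\ref{four}), since $4\mid N$.
\end{proof}

\begin{lem}\label{lem-standard}
We have $\Phi(I_n)\simeq\Psi(I_n)$.
\end{lem}
\begin{proof}
By (\ref{sym}),
$$\Phi(I_n)\simeq I_n\perp n(n-1)\cdot\qf{3}\perp\tbinom{n}{3}\cdot\qf{6}\perp n\cdot\qf{2h},\qquad \Psi(I_n)=I_N\perp n\cdot\qf{3h}.$$
If $d$ is even, then $n$, $n(n-1)$ and $\binom n3$ are multiples of $4$. Both spaces are then isometric to $I_{N+n}$ by (\ref{four}).

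If $d$ is odd, then $n\equiv7\bmod 8$, and these three integers are congruent to $3$, $2$ and $3$ modulo $4$. We add $\qf{6,2h,3h}$ to both spaces and apply (\ref{four}). The results are
$$I_{N+n}\perp\qf{3,3,3h}\quad\mbox{and}\quad I_{N+n}\perp\qf{1,6,2h}.$$
The form $\qf{1,2h}$ represents $4+2h=6d^2$, so it is isometric to $\qf{6,3h}$. The form $\qf{6,6}$ represents $12$, so it is isometric to $\qf{3,3}$. Thus $\qf{1,6,2h}\simeq\qf{3,3,3h}$, and we conclude by Witt cancellation.
\end{proof}

\subsection{Proof of Theorem \ref{thm-space}}

Put $W:=\qf{\lambda}V$. We first check that
\begin{equation}\label{normal}
w_1(W)=0\quad\mbox{and}\quad \Phi(W)\simeq\Psi(W).
\end{equation}

Suppose that $d$ is even. By (\ref{sym}) and Lemma \ref{lem-wedge},
\begin{eqnarray*}
w_1(\Phi(V))-w_1(\Phi(I_n))&=&\left(n+1+\tbinom{n-1}{2}\right)w_1(V),\\
w_1(\Psi(V))-w_1(\Psi(I_n))&=&w_1(V).
\end{eqnarray*}
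The left hand sides are equal, by Proposition \ref{prop-comp} and Lemma \ref{lem-standard}. Since $4\mid n$, the integer $n+\binom{n-1}{2}$ is odd. Hence $w_1(V)=0$, so that $\lambda=1$, $W=V$ and (\ref{normal}) holds.

Suppose that $d$ is odd. Then $n$ is odd, so $w_1(W)=0$. Moreover $\Phi(W)\simeq\qf{\lambda}\Phi(V)$ by (\ref{sym}), and $\Psi(W)\simeq\qf{\lambda}\Psi(V)$ by (\ref{four}). So (\ref{normal}) follows from Proposition \ref{prop-comp}.

We now compare the invariants of degree two. If $W_1,\dots,W_r$ have trivial $w_1$ and $b_1,\dots,b_r\in\Q^{\times}$, then (\ref{w-sum}) and (\ref{w-scale}) give
$$w_2\left(\perp_i\qf{b_i}W_i\right)-w_2\left(\perp_i\qf{b_i}I_{\dim W_i}\right)=\sum_iw_2(W_i).$$
Together with (\ref{sym}) and Lemma \ref{lem-wedge}, this yields
\begin{eqnarray*}
w_2(\Phi(W))-w_2(\Phi(I_n))&=&\left(n+1+\tbinom{n-2}{2}\right)w_2(W),\\
w_2(\Psi(W))-w_2(\Psi(I_n))&=&w_2(W).
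\end{eqnarray*}
Again the left hand sides are equal, by (\ref{normal}) and Lemma \ref{lem-standard}. The integer $n+\binom{n-2}{2}$ is odd both for $n\equiv0$ and for $n\equiv3\bmod 4$. Hence $w_2(W)=0$. Since $W$ is positive definite, we obtain $W\simeq I_n$, that is $V\simeq\qf{\lambda}I_n$. The last assertion of the theorem follows by clearing denominators. \qed

\section{Local conditions}

If $\alpha\in\Lambda_p^*$, then $(\alpha,x)\in\Z_p$ for every $x\in X$. An even integer-valued polynomial of degree at most $6$ in such inner products has a $p$-integral sum over $X$, and Lemma \ref{lem-moments} computes this sum. This is the principle used in \cite{BMV} and \cite{NV}. We apply it to vectors whose existence depends only on the space $V_p$.

\subsection{Odd primes}

\begin{prop}\label{prop-oddp}
Every odd prime factor of $\lambda$ divides $\rho(d)$.
\end{prop}
\begin{proof}
Let $p$ be such a prime. The lattice $\Lambda_p$ has an orthogonal basis, and its determinant has odd valuation. So some basis vector $e$ has norm of valuation $2j+1$, with $j\geq0$. Then $\alpha:=p^{-j-1}e$ lies in $\Lambda_p^*$, and its norm $m$ has valuation $-1$. We have
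$$t^2(t^2-1)(t^2-4)=360\left(\tbinom{t+2}{6}+\tbinom{t+3}{6}\right).$$
Taking $t=(\alpha,x)$ and summing over $X$, we obtain
$$\frac k2\left(5m^3-15dm^2+4hm\right)\in360\,\Z_p.$$
The term $5m^3$ has smaller valuation than the other two. Hence $v_p(k)\geq 3+v_p(72)$, which means $v_p(k)\geq3$ for $p\geq5$ and $v_3(k)\geq5$ for $p=3$.
\end{proof}

\subsection{The prime $2$ when $d$ is even}

Let $\alpha,\beta\in V_2$ have norms $m,m'$ and inner product $b$. Lemma \ref{lem-moments} gives
\begin{equation}\label{three-three}
\sum_{x\in X}\left((\alpha,x)^3-(\alpha,x)\right)\left((\beta,x)^3-(\beta,x)\right)=\frac{kb}{2}\left(3mm'+2b^2-3d(m+m')+h\right).
\end{equation}

\begin{prop}\label{prop-even}
If $4$ divides $d$, then $32$ divides $d$.
\end{prop}
\begin{proof}
The lattice $\Lambda_2$ is integral and is generated by vectors of even norm. So it is contained in a maximal even lattice $L$. By Theorem \ref{thm-space} we have $V_2\simeq I_n\otimes\Q_2$. This space contains the even lattice
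$$L':=\{z\in\Z_2^n\ :\ z_1+\dots+z_n\in2\Z_2\}.$$
The three non-zero classes of $L'^*/L'$ are represented by $(1,0,\dots,0)$ and $(\pm\frac12,\frac12,\dots,\frac12)$. Their norms $1$, $n/4$, $n/4$ are odd, because $n\equiv4\bmod8$. Hence $L'$ is a maximal even lattice, and $L\simeq L'$ by Section \ref{sect-lattices}(a).

It follows that $L^*\subset\Lambda_2^*$ contains vectors $\alpha,\beta$ with $m=1$, $m'=n/4$ and $b=1/2$. For these vectors the left hand side of (\ref{three-three}) lies in $4\Z_2$. On the right hand side, the factor in parentheses has valuation $-1$, so the whole expression has valuation $v_2(k)-3=v_2(d)-3$. Therefore $v_2(d)\geq5$.
\end{proof}

\subsection{The prime $2$ when $d$ is odd}

In this subsection $d$ is odd. We set
$$\varepsilon:=v_2(k/2)=v_2(d^2-1)-1\geq2.$$
Let $L$ be a maximal integral lattice in $V_2$ containing $\Lambda_2$. It contains vectors of norm $d$, so it has an orthogonal basis as in Lemma \ref{lem-max}. Let $e_1,\dots,e_r$ be the basis vectors of unit norm, and let $u_1,\dots,u_r$ be their norms. Comparing determinants, we see that $r=n$ if $\lambda$ is odd and $r=n-1$ if $\lambda$ is even. We put
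$$\xi:=e_1+\dots+e_r,\qquad m:=(\xi,\xi)=u_1+\dots+u_r,\qquad s:=m-5d.$$
The vector $\xi$ is characteristic: $(\xi,z)\equiv(z,z)\bmod 2$ for all $z\in L$. In particular $(\xi,x)$ is odd for every $x\in X$. If $\lambda$ is odd, Theorem \ref{thm-space} and Section \ref{sect-lattices}(c) give
\begin{equation}\label{oddity}
m\equiv n\lambda\equiv-\lambda\bmod 8.
\end{equation}
Finally, we consider the $2$-adic integers
\begin{eqnarray*}
Q&:=&s^2+2(d^2-9),\\
F&:=&5s^3-30ds^2+400s+(d^2-9)\left(102s-\frac{20(7d^2-10)}{d}\right).
\end{eqnarray*}

\begin{lem}\label{lem-val}
We have
$$v_2(s)\geq5-\varepsilon,\qquad v_2(Q)\geq7-\varepsilon,\qquad v_2(F)\geq10-\varepsilon.$$
\end{lem}
\begin{proof}
Let $P(T)=(T^2-1)(T^2-9)$. For $T=2t+1$ we have
$$P(T)=2^7\cdot3\,\tbinom{t+2}{4},\qquad P(T)(T^2-25)=2^{10}\cdot45\,\tbinom{t+3}{6}.$$
Let $\alpha,\beta\in L$. Since $Q=m^2-10dm+9h$, Lemma \ref{lem-moments} gives
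\begin{equation}\label{four-two}
\sum_{x\in X}P((\xi,x))\,(\alpha,x)(\beta,x)=\frac k2\Big(Q\cdot(\alpha,\beta)+4s\,(\xi,\alpha)(\xi,\beta)\Big),
\end{equation}
and this lies in $2^7\Z_2$. For $\alpha=e_1$ and $\beta=e_2$, the right hand side is $\frac k2\cdot4su_1u_2$, which gives the first inequality. For $\alpha=\beta=e_1$ it is $\frac k2(Qu_1+4su_1^2)$, and the second inequality follows from the first.

Next, $P(T)(T^2-25)=T^6-35T^4+259T^2-225$. By Lemma \ref{lem-moments} and the formula $N=khn/(2d)$, the sum over $X$ of its values at $T=(\xi,x)$ is
$$\frac k2\left(5m^3-105dm^2+259hm-\frac{225hn}{d}\right).$$
After substituting $m=s+5d$, the expression in parentheses becomes
$$5s^3-30ds^2+(102d^2-518)s-\frac{20(7d^4-73d^2+90)}{d},$$
which is $F$. The sum lies in $2^{10}\Z_2$, whence the third inequality.
\end{proof}

\begin{prop}\label{prop-odd}
Let $d$ be odd.
\begin{enumerate}
\item If $\varepsilon<10$, then $\lambda$ is odd.
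\item If $\varepsilon=2$, then $d\equiv\pm3\bmod 32$ and $\lambda\equiv3d\bmod 8$.
\item We have $\varepsilon\neq3$.
\item If $\varepsilon=4$, then $\lambda\equiv-d\bmod 8$.
\item If $\varepsilon=5$, then $\lambda\not\equiv d\bmod 8$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\lambda$ is even, then $r=n-1$ is even. So $m$ is even, and $s$ and $F$ are odd. Lemma \ref{lem-val} then gives $\varepsilon\geq10$. This proves (1), and we may use (\ref{oddity}) in the remaining cases.

We show (2). By Lemma \ref{lem-val} we can write $s=8\sigma$ with $\sigma\in\Z_2$. Hence $\lambda\equiv-5d\equiv3d\bmod8$. Moreover
$$5s^3-30ds^2+400s=2^7(20\sigma^3-15d\sigma^2+25\sigma)\in2^8\Z_2,$$
and $102s-20(7d^2-10)/d$ has valuation $2$. The inequality $v_2(F)\geq8$ therefore gives $d^2\equiv9\bmod64$, that is $d\equiv\pm3\bmod32$.

From now on $\varepsilon\geq3$. Then $d^2-9=8u$ with $u$ odd, and $u\equiv1\bmod4$ if $\varepsilon=3$. If $s=4\sigma$ with $\sigma\in\Z_2$, we have
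\begin{equation}\label{F32}
\frac{F}{32}=10\sigma^3-15d\sigma^2+50\sigma+102u\sigma-\frac{5u(7d^2-10)}{d}\equiv2\sigma+d\sigma^2-ud\bmod4.
\end{equation}

We show (3). If $\varepsilon=3$, Lemma \ref{lem-val} gives $4\mid s$ and $v_2(F)\geq7$. But by (\ref{F32}), $v_2(F)=5$ if $\sigma$ is even and $v_2(F)=6$ if $\sigma$ is odd. This is a contradiction.

We show (4). Here $Q=s^2+16u$ is divisible by $8$, so $4\mid s$. Since $v_2(F)\geq6$, it follows from (\ref{F32}) that $\sigma$ is odd. Hence $m\equiv5d+4\equiv d\bmod8$, and $\lambda\equiv-d\bmod8$.

We show (5). Suppose that $\lambda\equiv d\bmod8$. Then $s\equiv-6d\equiv2d\bmod8$, so $s=2\tau$ with $\tau\equiv d\bmod4$. The last two terms in the definition of $F$ are divisible by $32$, so that
$$F\equiv40\tau^2(\tau-3d)\equiv16\bmod32.$$
This contradicts the inequality $v_2(F)\geq5$.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{thm-cong}]
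If $d$ is even, then $d\equiv2\bmod4$ or $d\equiv0\bmod32$ by Proposition \ref{prop-even}. If $d$ is odd, Proposition \ref{prop-odd} shows that either $\varepsilon=2$ and $d\equiv\pm3\bmod32$, or $\varepsilon\geq4$. The last condition means that $d\equiv\pm1\bmod16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-new}]
The classes $d\equiv29\bmod32$, $d\equiv17\bmod32$ and $d\equiv33\bmod64$ have $\varepsilon=2$, $4$ and $5$ respectively. In each case $\lambda$ is odd by Proposition \ref{prop-odd}(1). Being squarefree, it divides $\rho(d)$ by Proposition \ref{prop-oddp}. By Proposition \ref{prop-odd}, we have $\lambda\equiv3d\equiv7\bmod 8$ in the first case, $\lambda\equiv-d\equiv7\bmod8$ in the second, and $\lambda\not\equiv1\bmod8$ in the third.
\end{proof}

\section{Examples}

\subsection{The two known designs}

For $d=2$ we have $\Lambda=E_8$ and $V\simeq I_8$. Take $\alpha=\beta\in X$ in (\ref{three-three}). Only $x=\alpha$ contributes to the left hand side, which is $(2^3-2)^2=36$. The right hand side is $6\cdot(12+8-24+10)=36$.

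For $d=3$ the lattice $\Lambda$ is unimodular of rank $23$. So $\lambda=1$, in agreement with Proposition \ref{prop-odd}(2). Here $\varepsilon=2$ and $m\equiv7\bmod8$, so $s=m-15$ is divisible by $8$. We have $Q=s^2$ and $F=5s(s-8)(s-10)$, and the three inequalities of Lemma \ref{lem-val} hold.

\subsection{Small values of $d$}

Take $d=17$, so that $n=863$. Then $k=2^5\cdot3^2\cdot17$ and $\varepsilon=4$, and a design would have $\lambda=1$. Hence $m\equiv7$, $s\equiv2$ and $Q\equiv4\bmod8$, whereas Lemma \ref{lem-val} requires $8\mid Q$.

\begin{proof}[Proof of Corollary \ref{cor-num}]
Removing the three classes of Theorem \ref{thm-new} from (\ref{cong}) leaves the congruences of the corollary. This settles the case $\rho(d)=1$.

Let $d<1249$ lie in one of the three classes. An odd prime power dividing $d^3-d$ divides one of $d-1$, $d$, $d+1$. Since $11^3>1249$, we have $\rho(d)\mid105$. The positive multiples of $243$, $125$ and $343$ not exceeding $1249$ have the following residues modulo $64$:
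$$243:\ 51,38,25,12,63;\qquad 125:\ 61,58,55,\dots,40,37;\qquad 343:\ 23,46,5.$$
None of them is within $1$ of $33$, so $\rho(d)=1$ if $d\equiv33\bmod64$. If $d\equiv17$ or $29\bmod32$, then $d$ is congruent to $17$, $29$, $49$ or $61$ modulo $64$. No residue in the first or the third list is within $1$ of these, so $\rho(d)\mid5$. In both cases Theorem \ref{thm-new} excludes $d$.

The dimensions listed in the corollary correspond to $d=17$, $29$, $33$, $49$, $61$, $80$, $81$, $93$ and $97$, none of which satisfies the remaining congruences.
\end{proof}

For $4\leq d\leq100$, the values that remain undecided are those with $d\equiv2\bmod4$ and
$$d=15,\ 31,\ 32,\ 35,\ 47,\ 63,\ 64,\ 65,\ 67,\ 79,\ 95,\ 96,\ 99.$$

\subsection{Density}

Fix a residue class modulo $64$. For an odd prime power $q$, the condition $q\mid d^3-d$ singles out three classes modulo $q$. For $d\leq y$, only primes $p\leq(y+1)^{1/3}$ can divide $\rho(d)$. So within the fixed class, the integers with $\rho(d)\neq1$ have upper density at most
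$$\frac{3}{3^5}+\sum_{p\geq5}\frac{3}{p^3}<0.0124+3\cdot0.0131<0.06.$$
Thus Theorem \ref{thm-new} excludes more than $94\%$ of the integers in each of the classes $17\bmod32$, $29\bmod32$ and $33\bmod64$.

\begin{thebibliography}{9}

\bibitem{BD1} E. Bannai and R. M. Damerell, \emph{Tight spherical designs, I}, J. Math. Soc. Japan 31 (1979), 199--207.

\bibitem{BD2} E. Bannai and R. M. Damerell, \emph{Tight spherical designs, II}, J. London Math. Soc. (2) 21 (1980), 13--30.

\bibitem{BMV} E. Bannai, A. Munemasa and B. Venkov, \emph{The nonexistence of certain tight spherical designs}, St. Petersburg Math. J. 16 (2005), 609--625.

\bibitem{BR} R. H. Bruck and H. J. Ryser, \emph{The nonexistence of certain finite projective planes}, Canad. J. Math. 1 (1949), 88--93.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

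\bibitem{DGS} P. Delsarte, J.-M. Goethals and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata 6 (1977), 363--388.

\bibitem{NV} G. Nebe and B. Venkov, \emph{On tight spherical designs}, St. Petersburg Math. J. 24 (2013), 485--491.

\bibitem{OMeara} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{Serre} J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\end{thebibliography}

\end{document}
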